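\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,linesnumbered,vlined]{algorithm2e}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}[1]{\mathbb{E}\left[#1\right]}
\newcommand{\prob}[1]{\Pr\left\{#1\right\}}
\newcommand{\ellone}[1]{\left\|#1\right\|_1}
\newcommand{\ellinfty}[1]{\left\|#1\right\|_\infty}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calM}{\mathcal{M}}

\title{\bfseries Exact Maximin Share Fairness with Multiplicity Optimal up to an Additive Constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This work studies how many copies of a single good are needed to give each of $n$ agents, with monotone valuations over $m$ goods, its exact maximin share (MMS). Barman, Rammohan, and Sethia showed that multiplicity $3\log m$ suffices, with at most $m$ goods assigned in total. Akrami et al.\ lowered the multiplicity to $O(\log m/\log\log m)$, which is the right order in terms of $m$ alone.

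We determine the worst-case multiplicity, for all $n$ and $m$, up to an additive constant. For an explicit integer $\kappa(n,m)$, every instance admits an MMS assignment that has multiplicity at most $\kappa$ and assigns at most $m$ goods, counted with copies. Conversely, some instance with coverage valuations requires multiplicity $\kappa-9$, and $\kappa-2$ once $n$ and $m/n$ exceed an absolute constant. In particular, the worst-case multiplicity is asymptotic to $\min\{n,\ \ln(m/n)/\ln\ln(m/n)\}$, and it is bounded whenever $m=O(n)$.

For identically ordered valuations, we improve the known $O(\sqrt{\log m})$ bound to $(1+o(1))\ln\ln m/\ln\ln\ln m$, again assigning at most $m$ goods. As a function of $m$, our bound for this class is also optimal up to an additive constant.
\end{abstract}

\section{Introduction}
The maximin share of an agent is the largest value it can secure by splitting the goods into $n$ bundles and keeping the worst one \cite{Budish}. Indivisible goods cannot always be allocated so that everyone receives this share, even under additive valuations \cite{KPW}. Under monotone valuations, no positive fraction of the share can be guaranteed.

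Barman, Rammohan, and Sethia \cite{BRS} restored exact fairness by allowing a good to be given to several agents, while measuring the shares in the original instance. Such an assignment $\calA=(A_1,\ldots,A_n)$ is called a multi-allocation. Its \emph{multiplicity} $\ellinfty{\chi^\calA}$ is the largest number of agents that hold the same good, and $\ellone{\chi^\calA}=\sum_i|A_i|$ is the total number of goods assigned. The main theorem of \cite{BRS} provides, under monotone valuations, an MMS multi-allocation with $\ellinfty{\chi^\calA}\le 3\log m$ and $\ellone{\chi^\calA}\le m$. Akrami et al.\ \cite{Akrami} subsequently obtained multiplicity $O(\log m/\log\log m)$, and showed that this order is necessary for suitable $n$.

These bounds leave open how the multiplicity depends on the two parameters together. For example, they grow with the size of the instance even if there are only ten goods per agent. The current work settles this dependence up to an additive constant.

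\paragraph{Our Results.}
Write $K(n,m)$ for the least integer $k$ such that every instance with $n$ agents, $m$ goods, and monotone valuations has an MMS multi-allocation of multiplicity at most $k$. If $m<n$, then all the shares are zero, so the interesting range is $m\ge n$. Define the thresholds
\[
\tau_k=\tau_k(n):=\frac{n^{k+1}}{\binom nk}\qquad(1\le k\le n),
\]
and note that $\tau_k\approx n\cdot k!$ when $n\gg k^2$. Let $\kappa=\kappa(n,m)$ be the least $k\in[n-1]$ with $m\le\tau_k/5000$. If there is no such $k$, set $\kappa=n$.

\begin{theorem}\label{thm:main}
Let $m\ge n\ge2$.
\begin{enumerate}
\item[(i)] Every instance with $n$ agents, $m$ goods, and monotone valuations admits an MMS multi-allocation $\calA$ with $\ellinfty{\chi^\calA}\le\kappa$ and $\ellone{\chi^\calA}\le m$.
\item[(ii)] There is an instance with $n$ agents, $m$ goods, and coverage valuations in which every MMS multi-allocation has multiplicity at least $\kappa-9$. If $\kappa\ge10^7$, then $\kappa-9$ can be replaced by $\kappa-2$.
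\end{enumerate}
Consequently, $K(n,m)=\kappa(n,m)-O(1)$ and, as $\min\{n,m/n\}\to\infty$,
\[
K(n,m)=(1+o(1))\,\min\left\{n,\ \frac{\ln(m/n)}{\ln\ln(m/n)}\right\}.
\]
\end{theorem}

Our further results are as follows; see also Table~\ref{tab:results}.
\begin{itemize}
\item Given the agents' MMS-inducing partitions, the multi-allocation in part (i) can be found in expected polynomial time (Theorem~\ref{thm:upper}).
\item With one more unit of multiplicity, the bound on $\ellone{\chi^\calA}$ can be traded for a bound of $(1/e+O(1/\kappa))m$ on the number of extra copies (Proposition~\ref{prop:copies}). The constant $1/e$ is optimal \cite{Akrami}.
\item For identically ordered valuations, let $\lambda=\lambda(m)$ be the least integer with $\lambda!\ge\ln m$. For large $m$, multiplicity $\lambda+4$ suffices together with $\ellone{\chi^\calA}\le m$, and multiplicity $\lambda-4$ can be necessary (Theorems~\ref{thm:ordered} and~\ref{thm:ordered-lower}). Here $\lambda=(1+o(1))\ln\ln m/\ln\ln\ln m$.
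\end{itemize}
We do not determine $K(n,m)$ exactly; Section~\ref{sec:conclusion} describes the remaining gap. The numerical constants have not been optimized.

\begin{table}[h]
\centering
\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|l|c|c|c|}
\hline
Valuations & Source & Multiplicity & Goods assigned & Multiplicity lower bound\\ \hline
Monotone & \cite{BRS} & $3\log m$ & $m$ & $\Omega(\frac{\log m}{\log\log m})$, some $n$\\
 & \cite{Akrami} & $O(\frac{\log m}{\log\log m})$ & & $\Omega(\frac{\log m}{\log\log m})$, some $n$\\
 & This work & $\kappa(n,m)$ & $m$ & $\kappa(n,m)-9$, every $n$\\ \hline
Identically & \cite{BRS} & $12\sqrt{\log m}$ & $m+\frac{6m\sqrt{\log m}}{\sqrt n}$ & \\
ordered & This work & $\lambda(m)+4$ & $m$ & $\lambda(m)-4$, some $n$\\ \hline
\end{tabular}
\caption{Supply adjustments for exact MMS fairness. The last row assumes that $m$ is large.}
\label{tab:results}
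\end{table}

As in \cite{BRS}, our upper bound samples from MMS-inducing partitions. However, the agents now choose one after another and avoid goods that have already been assigned $k$ times. Such goods are harmless while they number well below $n$, and most of them appear only during the last $O(n/k)$ steps. Avoiding them may push agents toward larger bundles. We pay for this with a slight bias toward small bundles and a suitable order of the agents.

The lower bound in \cite{BRS} draws an independent random partition for each agent and takes a union bound over $n^n$ choices. This costs a factor $\log n$ in the number of goods per agent. We remove that factor by letting the agents share $O(k^2)$ partitions.

\paragraph{Additional Related Work.}
Feige \cite{Feige26} showed that the largest $m$ for which no duplication is needed is $n+\Theta(\log n)$. Akrami et al.\ \cite{Akrami} observed that $n^n$ goods can force multiplicity $n$, and proved a tight bound of $(1-1/n)^nm$ on the number of extra copies. For additive valuations, duplicating $O(m\sqrt{\log n/n})$ goods suffices \cite{EG}. For subadditive valuations, half of the maximin share is attainable with multiplicity $O(\log^*n)$ \cite{LS}.

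Choosing one part from each partition is a minimax integer program. After the parts of size more than $2m/n$ are discarded, this program is column sparse. Hence, the order of magnitude of our upper bound on the multiplicity can also be derived from the Local Lemma rounding of Srinivasan \cite{Srinivasan} or Harris and Srinivasan \cite{HS}. That derivation does not provide the sharp thresholds or the bound $\ellone{\chi^\calA}\le m$. The same selection problem underlies covering codes of large radius, studied by Rodemich \cite{Rodemich} and by Haas, Halupczok, and Schlage-Puchta \cite{HHS}. The latter work constructs transversals of partitions through a game, and our sequential rule is in a similar spirit.

\section{Notation and Preliminaries}

\paragraph{Fair Division Instances.}
An instance $\langle[n],[m],\{v_i\}_{i=1}^n\rangle$ consists of $n$ agents, $m$ goods, and valuations $v_i:2^{[m]}\to\mathbb{R}_+$. All valuations are monotone and satisfy $v_i(\emptyset)=0$. They are \emph{identically ordered} if the goods can be numbered so that $v_i(S\cup\{g\})\ge v_i(S\cup\{g'\})$ for all agents $i$, all goods $g<g'$, and all sets $S$ that contain neither good. For such instances, we always use this numbering. In a \emph{coverage valuation}, each good covers a subset of a finite weighted universe, and a bundle is worth the weight that it covers. Coverage valuations are submodular, and hence XOS.

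\begin{definition}[Maximin Share]
The maximin share of agent $i$ is $\mu_i:=\max\min_{j\in[n]}v_i(X_j)$, with the maximum taken over all partitions $(X_1,\ldots,X_n)$ of $[m]$ into $n$ possibly empty parts. A maximizer is called an \emph{MMS-inducing partition} for $i$.
\end{definition}

\paragraph{Multi-Allocations and Selections.}
A multi-allocation is a tuple $\calA=(A_1,\ldots,A_n)$ of subsets of $[m]$. Its characteristic vector has entries $\chi^\calA_g:=|\{i:g\in A_i\}|$. It is an \emph{MMS multi-allocation} if $v_i(A_i)\ge\mu_i$ for all $i$.

Given $n$-partitions $\calM^i=(M^i_1,\ldots,M^i_n)$ of $[m]$, one for each agent, a \emph{selection} is a multi-allocation in which each $A_i$ is a part of $\calM^i$. Every selection from MMS-inducing partitions is an MMS multi-allocation. For given partitions, we write
\[
d:=\frac mn,\qquad \sigma:=\min_{i,j}|M^i_j|,\qquad \Delta:=d-\sigma\ge0 .
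\]

\paragraph{Thresholds.}
From $(n/k)^k\le\binom nk\le n^k/k!$ and a direct computation, we have
\begin{equation}\label{eq:tau}
n\cdot k!\le\tau_k\le n\cdot k^k
\qquad\text{and}\qquad
\frac{\tau_{k+1}}{\tau_k}=\frac{n(k+1)}{n-k}\ge k+1\quad(k<n).
\end{equation}

\paragraph{Small Deviations.}
We use the following inequality. Its constant has recently been improved \cite{Fu,NW}, but the original form is enough here.

\begin{theorem}[Feige \cite{Feige06}]\label{thm:feige}
Let $Y$ be a sum of independent nonnegative random variables, each with mean at most $1$. For every $\delta>0$, we have $\prob{Y<\E{Y}+\delta}\ge\min\{\frac{\delta}{1+\delta},\frac1{13}\}$.
\end{theorem}

\begin{lemma}\label{lem:small}
Let $R_2,\ldots,R_n$ be independent random sets, where $R_i$ is a part of $\calM^i$ and $\E{|R_i|}\le d$. With probability at least $1/13$,
\[
\sigma+\sum_{i=2}^n|R_i|\ \le\ m-\frac\Delta2-\sum_{i=2}^n\bigl(d-\E{|R_i|}\bigr).
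\]
\end{lemma}
\begin{proof}
If $\Delta=0$, then all parts have size $d$ and the two sides are equal. Otherwise, apply Theorem~\ref{thm:feige} with $\delta=1/2$ to the variables $(|R_i|-\sigma)/\Delta$. With probability at least $1/13$, we get $\sum_i|R_i|\le\sum_i\E{|R_i|}+\Delta/2$. Now add $\sigma=d-\Delta$ to both sides.
\end{proof}

\section{Fair Division of Goods}

\subsection{Monotone Valuations}
Our upper bound follows by applying the next theorem to MMS-inducing partitions.

\begin{theorem}\label{thm:upper}
Let $1\le k\le n-1$ and $m\le\tau_k/5000$. Any $n$-partitions $\calM^1,\ldots,\calM^n$ of $[m]$ admit a selection $\calA$ with $\ellinfty{\chi^\calA}\le k$ and $\ellone{\chi^\calA}\le m$. Moreover, Algorithm~\ref{alg:main} finds such a selection with probability at least $1/100$.
\end{theorem}

Throughout this subsection, write
\[
\rho:=\frac m{\tau_k}=\frac{d\binom nk}{n^k},\qquad
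y_t:=\frac{\binom tk}{\binom nk},\qquad
p:=\frac{1+1/k}{n},\qquad h:=\left\lceil\frac n2\right\rceil .
\]
The sequence $y_t$ is nondecreasing, and $y_t\le(t/n)^k$ for $0\le t\le n$.

\paragraph{Pre-Processing.}
Sort each partition so that $|M^i_1|\le\dots\le|M^i_n|$. Call the first $h$ parts \emph{small}, and set
\[
q_i:=|M^i_h|,\qquad D_i:=\frac1n\sum_{j=1}^h\bigl(q_i-|M^i_j|\bigr).
\]
More than $n/2$ parts of $\calM^i$ have size at least $q_i$. Also, all its parts have size at least $\sigma$, and their average size is $d$. Hence,
\begin{equation}\label{eq:median}
q_i\le2d\qquad\text{and}\qquad q_i-\sigma\le2\Delta .
\end{equation}
Number the agents so that $|M^1_1|=\sigma$ and $D_2\ge D_3\ge\dots\ge D_n$. Finally, put $\Gamma:=\frac1k\sum_{t=2}^nD_t$.

\paragraph{Random Sampling.}
Independently for each agent $t\ge2$, draw a \emph{proposal} $R_t$ from $\calM^t$ as follows. Each of the first $\lfloor n/2\rfloor$ parts has probability $(1+1/k)/n$, and each of the last $\lfloor n/2\rfloor$ parts has probability $(1-1/k)/n$. If $n$ is odd, the middle part has probability $1/n$. Thus, no part has probability more than $p$. The last $\lfloor n/2\rfloor$ parts have size at least $q_t$, and the term $j=h$ in $D_t$ is zero. Therefore,
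\begin{equation}\label{eq:gain}
\E{|R_t|}=d-\frac1{kn}\sum_{j=1}^{\lfloor n/2\rfloor}\bigl(|M^t_{n+1-j}|-|M^t_j|\bigr)\le d-\frac{D_t}k .
\end{equation}

A good is \emph{saturated after step $t$} if it belongs to $k$ of the bundles $A_1,\ldots,A_t$. Let $Z_t$ be the number of such goods. A part is \emph{blocked} at step $t$ if it contains a good that is saturated after step $t-1$.

\begin{algorithm}[h]
\caption{Sequential Selection}\label{alg:main}
Draw the proposals $R_2,\ldots,R_n$, and set $A_1=M^1_1$\;
\For{$t=2,\ldots,n$}{
\uIf{$Z_{t-1}>\frac n4\sqrt{y_{t-1}}$}{set $A_t=\dots=A_n=\emptyset$ and \textbf{abort}\;}
\uElseIf{$R_t$ is not blocked}{set $A_t=R_t$\;}
\Else{choose $A_t$ uniformly at random among the small parts of $\calM^t$ that are not blocked\;}
}
\Return $\calA=(A_1,\ldots,A_n)$\;
\end{algorithm}

The parts of $\calM^t$ are disjoint, so at most $Z_{t-1}$ of them are blocked. Unless the algorithm aborts, this number is at most $n/4<h$, and the last case is well defined. No good is ever assigned more than $k$ times. Note also that $R_t$ is independent of $A_1,\ldots,A_{t-1}$.

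We first show that avoiding blocked parts raises the probability of saturation by only a constant factor. Define $a_t:=p\,(1+\sqrt{y_{t-1}})$ for $2\le t\le n$.

\begin{lemma}\label{lem:rates}
The following statements hold for every good $g$.
\begin{enumerate}
\item[(i)] $\prob{g\in A_t\mid A_1,\ldots,A_{t-1}}\le a_t$ for each $t\ge2$.
\item[(ii)] For each $t\ge2$, the average of $a_2,\ldots,a_t$ is at most $(1+\frac1k)(1+\frac2k)/n$.
\item[(iii)] For each $t\ge1$, the probability that $g$ is saturated after step $t$ is at most
\[
\frac{e^3\binom{t-1}{k}}{n^k}\quad\text{if }g\notin A_1,
\qquad\text{and at most}\qquad
\frac{e^3\binom{t-1}{k-1}}{n^{k-1}}\quad\text{if }g\in A_1 .
\]
\end{enumerate}
\end{lemma}
\begin{proof}
For part (i), we may assume that the algorithm does not abort at or before step $t$. Write $w=\sqrt{y_{t-1}}\le1$ and $z=Z_{t-1}\le nw/4$. The proposal is blocked with probability at most $zp$, and at least $n/2-z$ small parts are not blocked. Hence, the part that contains $g$ is assigned with probability at most
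\[
p+\frac{zp}{n/2-z}=\frac{p}{1-2z/n}\le\frac p{1-w/2}\le p(1+w).
\]

For part (ii), the sequence $a_t$ is nondecreasing, so it suffices to consider $t=n$. Since $n\ge k+1$,
\[
\frac1{n-1}\sum_{u=1}^{n-1}\sqrt{y_u}\le\frac n{n-1}\int_0^1x^{k/2}\,dx\le\frac{k+1}k\cdot\frac2{k+2}\le\frac2k .
\]

For part (iii), let $j=k$ if $g\notin A_1$, and $j=k-1$ otherwise. If $g$ is saturated after step $t$, then it is held by all the agents in some $j$-element set $I\subseteq\{2,\ldots,t\}$. By part (i), this has probability at most $\prod_{i\in I}a_i$ for each fixed $I$. Maclaurin's inequality and part (ii) now give
\[
\sum_{|I|=j}\ \prod_{i\in I}a_i\le\binom{t-1}j\frac{(1+1/k)^j(1+2/k)^j}{n^j}\le\frac{e^3\binom{t-1}j}{n^j}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:abort}
Algorithm~\ref{alg:main} aborts with probability at most $8e^3\rho$.
\end{lemma}
\begin{proof}
Since $|A_1|\le m/n$, Lemma~\ref{lem:rates}(iii) and Pascal's rule imply
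\begin{equation}\label{eq:EZ}
\E{Z_t}\le\frac{e^3m}{n^k}\left(\binom{t-1}k+\binom{t-1}{k-1}\right)=e^3\rho\,n\,y_t .
\end{equation}
The sequence $Z_t$ is nondecreasing, and $Z_t=0$ for $0\le t<k$. Define
\[
W:=\sum_{t=k}^n\frac{Z_t-Z_{t-1}}{\sqrt{y_t}} .
\]
Then $Z_t\le W\sqrt{y_t}$ for all $t$, so the algorithm can abort only if $W>n/4$.

Summation by parts expresses $W$ as a linear combination of $Z_k,\ldots,Z_n$ with nonnegative coefficients. We may therefore substitute \eqref{eq:EZ}, which gives
\[
\E W\le e^3\rho\,n\sum_{t=k}^n\frac{y_t-y_{t-1}}{\sqrt{y_t}}\le2e^3\rho\,n\sum_{t=k}^n\bigl(\sqrt{y_t}-\sqrt{y_{t-1}}\bigr)=2e^3\rho\,n .
\]
The lemma follows from Markov's inequality.
\end{proof}

We next bound the increase in size caused by replacing blocked proposals. Let $L_t:=\max\{0,q_t-|R_t|\}$ if $R_t$ is blocked at step $t$, and $L_t:=0$ otherwise. Small parts have size at most $q_t$, so $|A_t|\le|R_t|+L_t$. Write $L:=\sum_{t=2}^nL_t$.

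\begin{lemma}\label{lem:loss}
$\prob{L>\Gamma+\Delta/2}\le8e^3\rho$.
\end{lemma}
\begin{proof}
Since $R_t$ is independent of the earlier steps,
\[
\E L\le\sum_{t=2}^n\sum_{j=1}^hp\,\bigl(q_t-|M^t_j|\bigr)\sum_{g\in M^t_j}\prob{g\text{ is saturated after step }t-1}.
\]
We split the innermost sum according to whether $g\in A_1$, and apply Lemma~\ref{lem:rates}(iii).

A small part has at most $2d$ goods, by \eqref{eq:median}. Hence, the goods outside $A_1$ contribute at most
\[
\Bigl(1+\frac1k\Bigr)\frac{2e^3d}{n^k}\sum_{t=2}^nD_t\binom{t-2}k .
\]
Here $D_t$ is nonincreasing and $\binom{t-2}k$ is nondecreasing. By Chebyshev's sum inequality,
\[
\sum_{t=2}^nD_t\binom{t-2}k\le\frac{\binom{n-1}{k+1}}{n-1}\sum_{t=2}^nD_t=\frac{\binom{n-2}k}{k+1}\,k\Gamma\le\frac k{k+1}\binom nk\Gamma .
\]
Thus, these goods contribute at most $2e^3\rho\,\Gamma$.

For the goods in $A_1$, we use $q_t-|M^t_j|\le2\Delta$, which follows from \eqref{eq:median}. We also have $\sum_j|M^t_j\cap A_1|\le d$ and $p\le2/n$. So these goods contribute at most
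\[
\frac2n\cdot2\Delta\cdot d\cdot\frac{e^3}{n^{k-1}}\sum_{t=2}^n\binom{t-2}{k-1}=\frac{4e^3\Delta\,d}{n^k}\binom{n-1}k\le4e^3\rho\,\Delta .
\]
Altogether, $\E L\le8e^3\rho\,(\Gamma+\Delta/2)$, and Markov's inequality completes the proof. (If $\Gamma+\Delta/2=0$, then $L=0$ with probability one.)
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
By Lemma~\ref{lem:small} and inequality \eqref{eq:gain}, the bound
\begin{equation}\label{eq:slack}
\sigma+\sum_{t=2}^n|R_t|\le m-\Gamma-\frac\Delta2
\end{equation}
holds with probability at least $1/13$. We combine this with Lemmas~\ref{lem:abort} and~\ref{lem:loss} and the assumption $\rho\le1/5000$. With probability at least
\[
\frac1{13}-\frac{16e^3}{5000}>\frac1{100},
\]
inequality \eqref{eq:slack} holds, the algorithm does not abort, and $L\le\Gamma+\Delta/2$. In this event, $\calA$ is a selection of multiplicity at most $k$, and $\ellone{\chi^\calA}\le\sigma+\sum_t|R_t|+L\le m$.
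\end{proof}

Each run takes polynomial time and its outcome can be checked. Repeating the algorithm therefore finds the selection in expected polynomial time.

The same algorithm also controls the number of extra copies, $X:=\sum_g\max\{0,\chi^\calA_g-1\}$, which is the main measure in \cite{Akrami}. By \eqref{eq:tau}, the next result applies with $k=\kappa+1$ whenever $\kappa+1<n$. If $\kappa+1\ge n$, then multiplicity $\kappa+1$ is automatic and the bound of \cite{Akrami} applies directly.

\begin{proposition}\label{prop:copies}
If $1\le k\le n-1$ and $m\le\tau_k/(5000k)$, then there is a selection with multiplicity at most $k$ and $X\le(1/e+7/k)m$.
\end{proposition}
\begin{proof}
Run Algorithm~\ref{alg:main} and fix a good $g$. By Lemma~\ref{lem:rates}(i) and (ii), the number of agents $t\ge2$ that receive $g$ is stochastically dominated by a sum $S$ of independent Bernoulli variables with mean $\theta\le1+5/k$. Further,
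\[
\E{\max\{0,S-1\}}=\theta-1+\prob{S=0}\le\theta-1+e^{-\theta}\le\frac1e+\frac5k ,
\]
since $\theta+e^{-\theta}$ is increasing. Agent $1$ adds at most $m/n\le m/k$ extra copies, so $\E X\le(1/e+6/k)m$. By Markov's inequality, $X\le(1/e+7/k)m$ with probability at least $1/(k/e+7)\ge1/(8k)$. This exceeds the probability of aborting, which is at most $8e^3/(5000k)$.
\end{proof}

\subsection{Identically Ordered Valuations}
Recall that $\lambda=\lambda(m)$ is the least integer with $\lambda!\ge\ln m$.

\begin{theorem}\label{thm:ordered}
Let $m$ be larger than a suitable absolute constant. Every instance with $m$ goods and identically ordered valuations admits an MMS multi-allocation $\calA$ with $\ellinfty{\chi^\calA}\le\lambda+4$ and $\ellone{\chi^\calA}\le m$.
\end{theorem}

We follow the plan of \cite{BRS}: bound the load on prefixes of the goods, and then move copies toward better goods. The second step is the copy redistribution of \cite{BRS}, which we state for all prefixes so that no factor is lost.

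\begin{lemma}\label{lem:shift}
Suppose that the valuations are identically ordered, and let $r$ be a positive integer. Let $\calA$ be an MMS multi-allocation with $\sum_{g\le s}\chi^\calA_g\le rs$ for all $s\in[m]$. Then there is an MMS multi-allocation with the same bundle sizes and multiplicity at most $r$.
\end{lemma}
\begin{proof}
Let $g'$ be the first good with $\chi^\calA_{g'}>r$, if there is one. The hypothesis for $s=g'$ yields a good $g<g'$ with $\chi^\calA_g<r$. Some agent holds $g'$ but not $g$. Replace $g'$ by $g$ in its bundle; this does not lower its value.

All goods before $g'$ are still assigned at most $r$ times, and the prefix sums for $s\ge g'$ are unchanged. So the hypothesis continues to hold, while $\sum_g\max\{0,\chi^\calA_g-r\}$ drops by one. Repeat until this sum is zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ordered}]
Fix MMS-inducing partitions, and set $k=\lambda+2$. Number the agents so that agent $1$ has a part of size $\sigma$, and let $A_1$ be that part. For $i\ge2$, choose $A_i$ independently and uniformly from $\calM^i$. By Lemma~\ref{lem:small}, we have $\ellone{\chi^\calA}\le m$ with probability at least $1/13$.

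For $s\in[m]$, the variable $Y_s:=\frac1s\sum_{i\ge2}|A_i\cap[s]|$ is a sum of independent terms in $[0,1]$, and its mean is at most $1$. Since $k^x\le1+(k-1)x$ on $[0,1]$, we get $\E{k^{Y_s}}\le e^{k-1}$. Using $k!\le k^{k+1/2}e^{1-k}$, we obtain
\[
\prob{Y_s\ge k}\le\frac{e^{k-1}}{k^k}\le\frac{\sqrt k}{k!}.
\]
Consider the prefix lengths $s_j:=\min\{m,\lfloor(1+1/k)^j\rfloor\}$ for $0\le j\le\lceil2k\ln m\rceil$. Since $\ln m\le(k-2)!$, the probability that $Y_{s_j}\ge k$ for some $j$ is at most
\[
(2k\ln m+2)\frac{\sqrt k}{k!}\le\frac{4\sqrt k}{k-1}.
\]
This is less than $1/13$ for large $m$. Hence, some outcome has $\ellone{\chi^\calA}\le m$ and $Y_{s_j}<k$ for all $j$.

For each $s\in[m]$, the least $j$ with $(1+1/k)^j\ge s$ lies in the above range and satisfies $s\le s_j\le(1+1/k)s$. Counting agent $1$ separately, we get
\[
\sum_{g\le s}\chi^\calA_g\le s+ks_j\le(k+2)s .
\]
Lemma~\ref{lem:shift} with $r=k+2=\lambda+4$ completes the proof.
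\end{proof}

\subsection{Lower Bounds for Goods}

\begin{theorem}\label{thm:lower}
Let $2\le k\le n$ and $m\ge50\,\tau_k\ln(k+1)$. There exist $n$-partitions $\calM^1,\ldots,\calM^n$ of $[m]$, with nonempty parts, for which every selection has multiplicity at least $k$. Moreover, there is an instance with $n$ agents, $m$ goods, and coverage valuations in which every MMS multi-allocation has multiplicity at least $k$.
\end{theorem}

For large $n$, we divide the agents into groups that share a partition. Several members of a group may then choose the same part. The next lemma shows that this does not help them much. In it, the \emph{cell} $(b,j)$ stands for the $j$th part of group $b$, and $x_{(b,j)}$ is the number of agents who choose it.

\begin{lemma}\label{lem:tail}
Let $k\ge2$. For $c\in[T]\times[n]$, let $x_c\in\{0,\ldots,k-1\}$ be such that $\sum_cx_c=n$, and such that $r_b:=\sum_jx_{(b,j)}\le n/k^2$ for each $b\in[T]$. If $J_1,\ldots,J_T$ are independent and uniform in $[n]$, then
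\[
\prob{\sum_{b=1}^Tx_{(b,J_b)}\ge k}\ge\frac1{16\,k!}.
\]
\end{lemma}
\begin{proof}
Call a cell $c$ \emph{occupied} if $x_c\ge1$. Let $\mathcal S$ be the family of sets of occupied cells that lie in distinct groups and have total weight $\sum_cx_c$ at least $k$. For $S\in\mathcal S$, consider the event that the occupied cells among $(1,J_1),\ldots,(T,J_T)$ are exactly those of $S$. Group $b$ has at most $r_b$ occupied cells, so this event has probability at least
\[
n^{-|S|}\prod_{b=1}^T\Bigl(1-\frac{r_b}n\Bigr)\ge\frac{n^{-|S|}}4 .
\]
Here we used $1-z\ge4^{-z}$ on $[0,1/2]$ and $\sum_br_b=n$. These events are disjoint, so it suffices to prove that $\sum_{S\in\mathcal S}n^{-|S|}\ge1/(4\,k!)$.

For an ordering $(c_1,\ldots,c_\ell)$ of $S$, write $s_i=x_{c_1}+\dots+x_{c_i}$. Then
\begin{equation}\label{eq:orderings}
\sum_{\text{orderings of }S}\ \prod_{i=1}^\ell\frac{x_{c_i}}{s_i}=1 .
\end{equation}
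Indeed, each product is the probability of obtaining that ordering when $c_\ell,c_{\ell-1},\ldots,c_1$ are drawn from $S$ without replacement, proportionally to their weights.

Call a sequence $(c_1,\ldots,c_\ell)$ of occupied cells from distinct groups \emph{critical} if $s_{\ell-1}<k\le s_\ell$. For such a sequence, $s_1,\ldots,s_{\ell-1}$ are distinct elements of $[k-1]$ and $s_\ell<2k$. Hence, $s_1\cdots s_\ell\le2\,k!$. Keeping only the critical orderings in \eqref{eq:orderings}, we obtain
\[
\sum_{S\in\mathcal S}n^{-|S|}\ge\frac1{2\,k!}\sum_{\text{critical }(c_1,\ldots,c_\ell)}\ \prod_{i=1}^\ell\frac{x_{c_i}}n .
\]
To bound the last sum, draw cells independently, choosing $c$ with probability $x_c/n$, until the total weight reaches $k$. The sum is the probability that the drawn cells lie in distinct groups. There are at most $k$ draws, and two given draws share a group with probability at most $1/k^2$. So the sum is at least $1-\binom k2/k^2\ge1/2$, as required.
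\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
For each $j\in[n]$, place good $j$ in the $j$th part of every partition, so that all parts are nonempty. Since $\tau_k\ge n$, the number of remaining goods is $m':=m-n\ge48\,\tau_k\ln(k+1)$. We place these goods at random, independently of one another. Note that $3(2k^2+1)\le(k+1)^3$ for $k\ge2$.

\smallskip
\noindent\emph{Case 1: $n<2k^2$.} Put each remaining good in a uniformly random part of each $\calM^i$, independently across agents. Fix one of the $n^n$ ways of choosing a part index for every agent. A random good lies in exactly $k$ of the chosen parts with probability
\[
\binom nkn^{-k}\Bigl(1-\frac1n\Bigr)^{n-k}\ge\frac n{e\,\tau_k}.
\]
Hence, the probability that some selection has multiplicity less than $k$ is at most $n^n\exp(-m'n/(e\tau_k))$. This is less than one, since $\ln n\le3\ln(k+1)$.

\smallskip
\noindent\emph{Case 2: $n\ge2k^2$.} Divide the agents into $T=2k^2$ groups, each of size at most $\lceil n/T\rceil\le n/k^2$. The agents in a group share one partition. Put each remaining good in a uniformly random part of each of these $T$ partitions, independently across groups.

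The characteristic vector of a selection depends only on its \emph{profile} $(x_c)_{c\in[T]\times[n]}$, which records how many agents choose each cell. The entries of a profile sum to $n$, so the number of profiles is at most
\[
\binom{nT+n-1}n\le\bigl(e(T+1)\bigr)^n\le(k+1)^{3n}.
\]
If some $x_c\ge k$, then the multiplicity is at least $k$, because parts are nonempty. For every other profile, Lemma~\ref{lem:tail} shows that each random good is assigned at least $k$ times with probability at least $1/(16\,k!)$. Hence, the probability that some selection has multiplicity less than $k$ is at most
\[
(k+1)^{3n}\Bigl(1-\frac1{16\,k!}\Bigr)^{m'}<\exp\Bigl(3n\ln(k+1)-\frac{m'}{16\,k!}\Bigr)\le1 .
\]
The last step uses $\tau_k\ge n\cdot k!$.

\smallskip
In both cases, the desired partitions exist. Given them, define
\[
v_i(S):=1-\prod_{j=1}^n\Bigl(1-\frac{|S\cap M^i_j|}{|M^i_j|}\Bigr).
\]
This is the fraction of the tuples in $M^i_1\times\dots\times M^i_n$ that have an entry in $S$, so $v_i$ is a coverage valuation. Its maximum value is $1$, and it is attained exactly when $S$ contains a part of $\calM^i$. Thus $\mu_i=1$, and in every MMS multi-allocation each bundle $A_i$ contains a part of $\calM^i$. The multiplicity is therefore at least $k$.
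\end{proof}

The same partitions yield a lower bound for identically ordered valuations, once each good is replaced by a block of goods and the block sizes grow geometrically.

\begin{theorem}\label{thm:ordered-lower}
For every sufficiently large $m$, there is an instance with $m$ goods and identically ordered valuations in which every MMS multi-allocation has multiplicity at least $\lambda-4$.
\end{theorem}
\begin{proof}
Set $k=\lambda-4$, $n=2k^2$, and $m_0=\lceil50\,\tau_k\ln(k+1)\rceil$. We have $\tau_k\le n\cdot k!/(1-\binom k2/n)\le4k^2\,k!$. Hence, for large $m$,
\[
m_0\ln k\le(k+3)!=(\lambda-1)!<\ln m .
\]
So $k^{m_0}<m$, and we can split $[m]$ into consecutive intervals $G_1,\ldots,G_{m_0}$ with $|G_g|=k^{g-1}$ for $g<m_0$ and $|G_{m_0}|\ge k^{m_0-1}$. For every $g$, these intervals satisfy
\begin{equation}\label{eq:blocks}
|G_g|>(k-1)\sum_{u<g}|G_u| .
\end{equation}

Take the partitions $\calM^i$ of $[m_0]$ from Theorem~\ref{thm:lower}, and let $P^i_j:=\bigcup_{g\in M^i_j}G_g$. Set $v_i(S)=1$ if there is an index $j$ such that
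\[
|S\cap[s]|\ge|P^i_j\cap[s]|\qquad\text{for all }s\in[m],
\]
and set $v_i(S)=0$ otherwise. Adding a good, or replacing a good by an earlier one, lowers none of the counts $|S\cap[s]|$. Hence, these valuations are monotone and identically ordered. Also, $v_i(\emptyset)=0$ and $\mu_i=1$.

Let $\calA$ be an MMS multi-allocation, and let $j_i$ be an index that witnesses $v_i(A_i)=1$. Some $g\in[m_0]$ lies in at least $k$ of the parts $M^i_{j_i}$. For the prefix $Q=G_1\cup\dots\cup G_g$, inequality \eqref{eq:blocks} gives
\[
\sum_{i=1}^n|A_i\cap Q|\ge k|G_g|>(k-1)|Q| .
\]
So some good in $Q$ is assigned to at least $k$ agents.
\end{proof}

\subsection{Combining the Bounds}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\kappa<n$, then part (i) follows from Theorem~\ref{thm:upper}. If $\kappa=n$, give every agent a smallest part of its MMS-inducing partition.

For part (ii), if $\kappa\le10$, take $v_i(S)=|S|$. The shares are then positive, so the multiplicity is at least $1\ge\kappa-9$. Now let $\kappa\ge11$. The definition of $\kappa$ gives $m>\tau_{\kappa-1}/5000$. With $k=\kappa-9\ge2$, we obtain from \eqref{eq:tau} that
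\[
m>\frac{(k+1)(k+2)\cdots(k+8)}{5000}\,\tau_k\ge120\,(k+1)\,\tau_k\ge50\,\tau_k\ln(k+1).
\]
If $\kappa\ge10^7$, we instead take $k=\kappa-2$ and get $m>(k+1)\tau_k/5000\ge50\,\tau_k\ln(k+1)$. In either case, Theorem~\ref{thm:lower} provides the instance.

Finally, let $k_1$ and $k_2$ be the least positive integers with $k_1^{k_1}\ge5000d$ and $k_2!\ge5000d$, respectively. By \eqref{eq:tau}, we have $\min\{n,k_1\}\le\kappa\le\min\{n,k_2\}$. Both $k_1$ and $k_2$ equal $(1+o(1))\ln d/\ln\ln d$ as $d\to\infty$, which gives the asymptotic formula.
\end{proof}

\section{Conclusion and Future Work}\label{sec:conclusion}
We have determined, up to an additive constant and for all $n$ and $m$, the multiplicity that exact MMS fairness requires under monotone valuations. Insisting that at most $m$ goods be assigned in total changes the worst case by at most a constant, and so does restricting attention to coverage valuations.

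The exact value of $K(n,m)$ remains open. For large $\kappa$, our bounds leave three possibilities. They leave only $\kappa-1$ and $\kappa$ when $m\ge50\,\tau_{\kappa-1}\ln\kappa$. For $\kappa<n$, this covers all but an $O(\log\kappa/\kappa)$ fraction of the values of $m$ that share the same $\kappa$.

Closing the gap is a problem about covering codes. Record a good as the word in $[n]^n$ that lists the index of its part in each partition. Then every selection has multiplicity at least $k$ exactly when these words form a code of covering radius at most $n-k$. For $2\le k\le n$, Theorems~\ref{thm:upper} and~\ref{thm:lower} place the minimum size of such a code between $\tau_{k-1}/5000$ and $50\,\tau_k\ln(k+1)$. When $n\ge2k$, these bounds differ by a factor $O(k\log k)$, independently of $n$.

Two further questions are left for future work. The first is whether the bounds of $m$ goods assigned and $m/e$ extra copies can hold together with multiplicity $\kappa+O(1)$. The second is how the optimal multiplicity for identically ordered valuations depends on $n$.

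\end{document}
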